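# Hölder continuity of Lyapunov exponents over hyperbolic maps, by majority vote

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duarte, Klein and Poletti proved that the Lyapunov exponents of typical fiber-bunched cocycles over a hyperbolic map are locally Hölder continuous in the uniform norm. We give a short elementary proof. It uses no Markov operators, stationary measures, Oseledets theorem or avalanche principle. Simplicity of the Lyapunov spectrum is a consequence of the argument and is not used in it.

## 1. The theorem

### Setting

Let $T\colon X\to X$ be a transitive subshift of finite type, that is, the left shift on the bi-infinite vertex paths of a finite strongly connected directed graph. We use the distance $2^{-\min\{|t|:\,x_t\ne y_t\}}$. Write $x\sim_s y$ if $x_t=y_t$ for all $t\ge0$, and $x\sim_u y$ if $x_t=y_t$ for all $t\le0$.

Let $\mu$ be a fully supported invariant probability measure. We assume that, for some $\kappa\ge1$,
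$$\kappa^{-1}\mu(E)\mu(F)\le\mu(E\cap F)\le\kappa\,\mu(E)\mu(F)\tag{1}$$
whenever $E,F$ are Borel subsets of the same cylinder $\{x_0=\text{const}\}$, with $E$ depending only on $(x_t)_{t\le0}$ and $F$ only on $(x_t)_{t\ge0}$. For equilibrium states of Hölder potentials, (1) follows at once from the Gibbs property [Bow].

For a continuous cocycle $B\colon X\to \mathrm{GL}(d,\mathbb R)$, put $B^n(x)=B(T^{n-1}x)\cdots B(x)$ and $B^{-n}(x)=B^n(T^{-n}x)^{-1}$. With $\sigma_1\ge\dots\ge\sigma_d$ denoting singular values, the Lyapunov exponents are
$$L_k(B)=\lim_{n\to\infty}\frac1n\int\log\sigma_k(B^n)\,d\mu .$$

Let $[B]_\alpha$ be the $\alpha$-Hölder constant of $B$. An $\alpha$-Hölder cocycle $A$ is *fiber bunched* if for some $n\geq1$ we have $\|A^n(x)\|\,\|A^n(x)^{-1}\|<2^{\alpha n}$ for all $x$. It then has *holonomies* (Lemma 3)
$$H^s_{x,y}=\lim_{n\to+\infty}A^n(y)^{-1}A^n(x)\quad(x\sim_s y),\qquad H^u_{x,y}=\lim_{n\to-\infty}A^n(y)^{-1}A^n(x)\quad(x\sim_u y).$$
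It is *pinching and twisting* if there are a periodic point $p=T^qp$, a point $z\sim_u p$ and an integer $l\ge1$ with $T^lz\sim_s p$, such that:

- the $d$ eigenvalues of $D=A^q(p)$ have distinct moduli;
- all minors of $\psi=H^s_{T^lz,p}\,A^l(z)\,H^u_{p,z}$ in an eigenbasis of $D$ are nonzero.

**Theorem.** *Let $A$ be $\alpha$-Hölder, fiber bunched, pinching and twisting, and let $\Lambda\ge[A]_\alpha$. There are $\delta,c,\theta,C>0$ such that all $B,B'$ in*
$$\mathcal N=\{B:\ \|B-A\|_\infty<\delta,\ [B]_\alpha\le\Lambda\}$$
*satisfy:*

**(a)** $\displaystyle\int\frac{\sigma_{k+1}(B^n)}{\sigma_k(B^n)}\,d\mu\le Ce^{-cn}$ *for $1\le k<d$ and $n\ge0$;*

**(b)** $|L_k(B)-L_k(B')|\le C\|B-B'\|_\infty^{\theta}$ *for $1\le k\le d$.*

Part (b) contains the main theorem of Duarte, Klein and Poletti [DKP, Theorem 1.3, made precise in Theorems 2.2 and 2.3]. Section 6 gives the translation to hyperbolic homeomorphisms. It also shows that the bound $\Lambda$, which is left implicit in [DKP], cannot be omitted.

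### Previous proofs

To my knowledge, the proof in [DKP] is the only earlier one in this generality. It uses:

1. the simplicity theorem of Bonatti and Viana [BV], the Oseledets theorem, and results of Avila and Viana [AV] on invariant measures on Grassmannian bundles;
2. Hölder regularity of the holonomies;
3. quasi-compactness, and an analysis of the peripheral spectrum, for two Markov operators;
4. an abstract uniform large deviation theorem from [DK];
5. the abstract continuity theorem of [DK], a multiscale induction based on the avalanche principle of Goldstein and Schlag [GS].

For independent matrices the result is due to Le Page [LP]. Baraviera and Duarte [BD] gave a short proof in that case, and their method extends to Markov and mixed random-quasiperiodic models [CDKM, CDK]. It avoids items 4 and 5, but it takes $L_1>L_2$ as an input and needs stationary measures and a contracting Markov operator.

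Over hyperbolic bases, large deviations for a single cocycle were obtained in [GSt, PP]. Avila, Damanik and Zhang [ADZ] obtained uniform ones in dimension two, for measures with bounded distortion, from uniqueness of $u$-states.

### What is new

The proof in Sections 2–5 uses none of items 1–5. It needs only linear algebra, calculus, conditional expectations and Fubini's theorem. Its main step, which I have not seen elsewhere, is the following proof of (a).

A $2\times2$ matrix $g$ defines a circle map $v\mapsto(gv)^\perp/|gv|$ with derivative at least $\sigma_2/\sigma_1$. So $\sigma_2/\sigma_1$ is small if $\langle gv,w\rangle\neq0$ whenever $v$ and $w$ avoid two sets of small length. To show that such a coefficient of a long product is nonzero, we push $v$ forward from the start and pull $w$ back from the end. At certain marked places the cocycle is nearly of rank one, and it suffices that $v$ and $w$ are both well placed at one of them. Each is well placed at a majority of the marks, except with exponentially small probability, and two majorities intersect.

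Part (b) then follows from a single second-difference inequality.

The hypotheses are also weaker than in [DKP]. The product density of $\mu$ need not be continuous, and we obtain all the exponents without assuming pinching and twisting for the exterior powers of $A$. The large deviation and central limit theorems of [DKP] are neither needed nor reproved here.

Several ingredients are borrowed. Section 3 is standard [BGV, AV]. The markers of Section 4 form a Schottky set in the spirit of [AMS]; see [Par] for related constructions with typical cocycles. Gouëzel [Gou] and Péneau [Pén] obtain exponential bounds for random walks from Schottky sets by constructing pivotal times, a step that the vote replaces here. The dichotomy between a badly placed $v$ and a badly placed $w$ is akin to Powers's averaging argument [Pow]. The rank-one cancellation in Lemma 1 is the one underlying the avalanche principle.

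**Conventions.** The constants $C,c>0$ may change from line to line, but never depend on $B$, $n$, or the points and vectors considered. We write
$$\gamma_k(g)=\sigma_{k+1}(g)/\sigma_k(g)=\gamma_1(\wedge^kg).$$

## 2. Two lemmas on matrices

**Lemma 1.** *Let $\mathcal N$ be any family of cocycles such that $\|B(x)^{\pm1}\|\le K$ and $\int\gamma_1(B^n)\,d\mu\le Ce^{-cn}$ for all $B\in\mathcal N$, $x\in X$ and $n\ge0$. Then $L_1$ is Hölder continuous on $\mathcal N$ in the uniform norm.*

*Proof.* We may assume $K\ge2$. Given matrices $P,Q$ with $\|P^{\pm1}\|,\|Q^{\pm1}\|\le K$, consider
$$\Delta(g)=\log\|PgQ\|-\log\|Pg\|-\log\|gQ\|+\log\|g\|\qquad(g\ne0).$$
This function is invariant under scaling and is $3K^4$-Lipschitz on $\{\|g\|=1\}$. It vanishes on matrices of rank one, because $\|uv^\top\|=|u||v|$. Every $g$ of norm one is within $\gamma_1(g)$ of a rank-one matrix of norm one. Hence $|\Delta(g)|\le3K^4\gamma_1(g)$.

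Take $Q=B(x)$, $g=B^n(Tx)$, $P=B(T^{n+1}x)$ and integrate. The numbers $a_n(B)=\int\log\|B^n\|\,d\mu$ then satisfy
$$|a_{n+2}-2a_{n+1}+a_n|\le Ce^{-cn}.$$
So $a_{n+1}-a_n$ converges with error at most $Ce^{-cn}$, and its limit is $\lim a_n/n=L_1(B)$.

Telescoping gives $\|B^n-B'^n\|_\infty\le nK^{n-1}\|B-B'\|_\infty$, and both products have norm at least $K^{-n}$. Thus $|a_n(B)-a_n(B')|\le K^{3n}\|B-B'\|_\infty$, and for every $n\ge0$,
$$|L_1(B)-L_1(B')|\le Ce^{-cn}+CK^{3n}\|B-B'\|_\infty .$$
Choosing $n$ to balance the two terms gives the Hölder exponent $c/(c+3\log K)$. ∎

**Proof that (a) implies (b).** For $k<d$, apply Lemma 1 to the cocycles $\wedge^kB$, which depend on $B$ in a Lipschitz way. It shows that $L_1(B)+\dots+L_k(B)=L_1(\wedge^kB)$ is Hölder. For $k=d$ the sum equals $\int\log|\det B|\,d\mu$, which is Lipschitz. Take differences. ∎

It remains to prove (a) for a fixed $k$ with $1\le k<d$. Let $\mathcal C$ be the set of nonzero decomposable vectors $v_1\wedge\dots\wedge v_k$ in $\wedge^k\mathbb R^d$. We write $gv$ for $(\wedge^kg)v$. On a first reading one may take $k=1$, so that $\mathcal C=\mathbb R^d\setminus\{0\}$.

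**Lemma 2.** *Let $\Omega\subset X$, $g\colon\Omega\to\mathrm{GL}(d,\mathbb R)$ and $\Phi,\Phi'\colon\Omega\times\mathcal C\to\mathbb R$ be measurable. Suppose that for all $v,w\in\mathcal C$:*

*(i) if $\Phi(x,v)>0$ and $\Phi'(x,w)>0$, then $\langle g(x)v,w\rangle\ne0$;*

*(ii) the sets $\{x:\Phi(x,v)\le0\}$ and $\{x:\Phi'(x,w)\le0\}$ have measure at most $\eta$.*

*Then $\int_\Omega\gamma_k(g)\,d\mu\le C_d\,\eta$, where $C_d$ depends only on $d$.*

*Proof.* Let $V,W$ be two-dimensional subspaces contained in $\mathcal C\cup\{0\}$, each with an orthonormal basis. Let $\bar g$ be the $2\times2$ matrix of $g(x)|_V$ followed by orthogonal projection to $W$, and put
$$r_{V,W}(x)=|\det\bar g|\,/\,\|\wedge^kg(x)\|^2\le1 .$$
Let $\ell(x)$ be the normalized length of $\{\Phi(x,\cdot)\le0\}$ in the unit circle of $V$. Define $\ell'(x)$ likewise, using $\Phi'$ and $W$.

If $\det\bar g\neq0$, then $v\mapsto w=(\bar gv)^\perp/|\bar gv|$ is a diffeomorphism between the two circles. Its derivative has modulus $|\det\bar g|/|\bar gv|^2\ge r_{V,W}$. Since $\langle gv,w\rangle=0$, it maps $\{\Phi>0\}$ into $\{\Phi'\le0\}$. Therefore $r_{V,W}(1-\ell)\le\ell'$, and so
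$$r_{V,W}\le\ell+\ell'.$$
This also holds if $\det\bar g=0$. By Fubini's theorem and (ii), $\int_\Omega r_{V,W}\,d\mu\le2\eta$.

Let $u_1,\dots,u_d$ be the right singular vectors of $g(x)$. For
$$V=u_1\wedge\dots\wedge u_{k-1}\wedge\operatorname{span}(u_k,u_{k+1}),\qquad W=g(x)V,$$
we have $r_{V,W}(x)=\gamma_k(g(x))$. These planes depend on $x$, but $\det\bar g$ is bilinear in the unit bivectors of $V$ and $W$. Fix planes $V_1,V_2,\dots$ in $\mathcal C\cup\{0\}$ whose bivectors form a basis of the span of the bivectors of all such planes. (For $k=1$, take the coordinate planes.) Unit bivectors have bounded coordinates in this finite basis, so $\gamma_k(g)\le C_d\sum_{i,j}r_{V_i,V_j}$. Integrate. ∎

## 3. Separating the past from the future

**Lemma 3.** *If $\delta$ is small, the holonomies of $B\in\mathcal N$ exist, are uniformly bounded together with their inverses, and are continuous in $(B,x,y)$, where $\mathcal N$ carries the uniform norm. For $H=H^s$ or $H^u$,*
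$$H_{y,y'}H_{x,y}=H_{x,y'},\qquad B^t(y)H_{x,y}=H_{T^tx,T^ty}B^t(x)\tag{2}$$
*whenever both sides are defined.*

*Proof.* The bunching inequality persists uniformly near $A$. By submultiplicativity, $\|B^n(x)\|\,\|B^n(x)^{-1}\|\,2^{-\alpha n}\le Ce^{-cn}$ for $n\geq 0$. For $x\sim_sy$, put $H_n=B^n(y)^{-1}B^n(x)$. Then $H_{n+1}=H_n(\mathrm{Id}+E_n)$, where
$$E_n=B^n(x)^{-1}\big[B(T^ny)^{-1}B(T^nx)-\mathrm{Id}\big]B^n(x).$$
The bracket has norm at most $C\Lambda2^{-\alpha n}$, so $\|E_n\|\le Ce^{-cn}$. Hence $H_n$ is bounded and converges, uniformly in $(B,x,y)$. Exchanging $x$ and $y$ gives the inverse, and (2) follows by passing to the limit. For $H^u$, reverse time. ∎

For each symbol, choose a reference point having that symbol at position $0$. For the symbol $p_0$, choose $p$. Given $x$, let $o$ be the reference point for $x_0$, and define $x^-$ and $x^+$ by
$$x\sim_u x^-\sim_s o,\qquad x\sim_s x^+\sim_u o .$$
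For $B\in\mathcal N$, put $U(x)=H^u_{x^-,x}$ and $S(x)=H^s_{x,x^+}$. For $t\ge0$, define
$$\begin{aligned}Q_t(x)&=U(T^tx)^{-1}B^t(x)\,U(x),\\ G_t(x)&=S(T^tx)\,B^t(x)\,U(x),\\ P_t(x)&=S(T^tx)\,B^t(x)\,S(x)^{-1}.\end{aligned}$$
These matrices are continuous in $(B,x)$. For $t,m\geq0$ with $t+m\le n$,
$$G_n(x)=P_{n-t-m}(T^{t+m}x)\;G_m(T^tx)\;Q_t(x).\tag{3}$$

The first identity in (2) gives $U(y)=H^u_{x,y}U(x)$ if $x\sim_uy$, and $S(y)H^s_{x,y}=S(x)$ if $x\sim_sy$. The second identity then shows that
$$Q_t(x)\text{ depends only on }(x_i)_{i\le t},\qquad P_t(x)\text{ depends only on }(x_i)_{i\ge0}.\tag{4}$$

## 4. Markers

The eigenvalues of $D$ are real. After doubling $q$, they are $\lambda_1>\dots>\lambda_d>0$. From now on we use an inner product for which the corresponding eigenvectors $e_1,\dots,e_d$ are orthonormal. This changes singular values only by bounded factors.

Put $e=e_1\wedge\dots\wedge e_k$ and $b=\binom dk$. Fix an integer $N$ with
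$$\tfrac12(N-b)\kappa^{-9}\ge b\kappa^9+1.\tag{5}$$
For $1\le i\le N$, define linear forms on $\wedge^k\mathbb R^d$ by
$$f_i(v)=\langle\psi D^iv,e\rangle,\qquad f_i'(w)=\langle D^i\psi e,w\rangle .$$
Given $\varepsilon>0$, we say that a form $f$ *sees* $v$ if $|f(v)|\ge\varepsilon|v|$.

**Lemma 4.** *There is $\varepsilon>0$ such that every $v\in\mathcal C$ is seen by all but at most $b$ of the $f_i$, and by all but at most $b$ of the $f'_i$.*

*Proof.* Write $v=\sum v_Ie_I$, where $I$ runs over the $k$-subsets of $\{1,\dots,d\}$, and put $\lambda_I=\prod_{j\in I}\lambda_j$. Then
$$f_i(v)=\sum_Iv_I\langle\psi e_I,e\rangle\,\lambda_I^{\,i},\qquad f'_i(v)=\sum_Iv_I\langle\psi e,e_I\rangle\,\lambda_I^{\,i}.$$
The inner products are minors of $\psi$, so they are nonzero.

Among the $I$ with $v_I\neq0$, exactly one maximizes $\lambda_I$. Indeed, write $v$ as a wedge of $k$ vectors in echelon form. Each term of the expansion takes from each vector a coordinate at or after its pivot, so the set of pivots is the unique maximizer.

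Thus both sums are nontrivial combinations of at most $b$ real exponentials in $i$. By Rolle's theorem and induction on the number of terms, each has at most $b-1$ real zeros. So for any $b$ indices, the maximum of $|f_i(v)|$ over these indices is positive on the compact set $\{v\in\mathcal C:|v|=1\}$. The same holds for the $f'_i$. Let $\varepsilon>0$ be a common lower bound for these finitely many continuous functions. ∎

Fix this $\varepsilon$. The words $\mathbf a=p_0\cdots p_{q-1}$ and $\mathbf z=z_0\cdots z_{l-1}$ describe loops at the vertex $p_0$, so they can be concatenated freely. With a dot before position $0$, we have $p=\cdots\mathbf{aa}.\mathbf{aa}\cdots$ and $z=\cdots\mathbf{aa}.\mathbf{zaa}\cdots$.

For integers $M>N$ and $R\ge1$, and for $1\le i\le N$, put
$$\omega_i=\mathbf a^i\,\mathbf z\,\mathbf a^{2M-2i}\,\mathbf z\,\mathbf a^i,\qquad y^i=\cdots\mathbf{aa}.\omega_i\,\mathbf{aa}\cdots .$$
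All the $\omega_i$ have length $m=2Mq+2l$. The *markers* are the cylinders
$$Z_i=\{x:\ x_t=y^i_t\ \text{ for }-Rq\le t\le m+Rq\}.$$

**Lemma 5.** *One can choose $M$, $R$ and $\delta$ so that the $Z_i$ are disjoint and the following holds for all $B\in\mathcal N$, $y\in Z_i$ and $v,w\in\mathcal C$. If $f_i$ sees $v$ and $f'_i$ sees $w$, then $\langle G_m(y)v,w\rangle\ne0$.*

*Proof.* First let $B=A$ and $y=y^i$. Put $r=m/2$, $u=T^{-iq}z$ and $u'=T^{-(M-i)q}z$. By (2) and the definition of $\psi$,
$$G_r(u)=D^{M-i}\psi D^i,\qquad G_r(u')=D^i\psi D^{M-i}.$$
The points $y$ and $u$ agree at all positions $\le r$, and $T^ry\sim_su'$. So (3) and (4) give
$$G_m(y)=P_r(u')\,G_0(T^ry)\,Q_r(u)=G_r(u')\,\Theta\,G_r(u),$$
where $\Theta=G_0(u')^{-1}G_0(T^ry)\,G_0(T^ru)^{-1}$.

Let $M\to\infty$. The points $u'$, $T^ry$ and $T^ru$ tend to $p$, and $G_0(p)=\mathrm{Id}$, so $\Theta\to\mathrm{Id}$. With $\lambda=\lambda_1\cdots\lambda_k$, the operator $\lambda^{-(M-i)}\wedge^kD^{M-i}$ tends to the orthogonal projection onto $\mathbb Re$. Hence we can fix $M$ so large that, for all $i\le N$ and all nonzero $v,w$,
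$$\big|\lambda^{-2(M-i)}\langle G_m(y)v,w\rangle-f_i(v)f'_i(w)\big|\le\tfrac13\varepsilon^2|v||w|.$$
By continuity of $G_m$, the same bound holds with $\frac12$ in place of $\frac13$ for all $B\in\mathcal N$ and $y\in Z_i$, once $R$ is large and $\delta$ is small. This proves the implication.

Finally, $z\ne p$, since otherwise $\psi=A^l(p)$ would commute with $D$ and be diagonal. Let $t_0$ be the first position where $z$ differs from $p$. If $M$ was chosen large enough, $y^i$ first differs from $p$ at position $iq+t_0$. So the $y^i$ are distinct, and the $Z_i$ are disjoint for large $R$. ∎

The markers are roughly equally likely, with a ratio that depends only on $\kappa$. To see this, for a concatenation $\omega$ of copies of $\mathbf a$ and $\mathbf z$, write
$$[\omega]=\{x:\ x_0\cdots x_{|\omega|}=\omega p_0\}.$$
By (1), $\mu[\omega\omega']$ is within a factor $\kappa$ of $\mu[\omega]\,\mu[\omega']$. Each of the words $\omega_i\mathbf a^R$ and $\mathbf a^R\omega_i$ can be cut into five such pieces and reassembled as $\mathbf{zza}^{2M+R}$. This takes four cuts and four joins. With $\beta=\mu[\mathbf{zza}^{2M+R}]>0$, we get
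$$\mu[\omega_i\mathbf a^R],\ \ \mu[\mathbf a^R\omega_i]\ \in\ [\kappa^{-8}\beta,\ \kappa^8\beta].\tag{6}$$

## 5. The vote: proof of (a)

Let $h$ be the period of the graph. It divides $q$, $l$ and $m$. Let $\Omega$ be the set of $x$ such that $x_t$ lies in the cyclic class of $p_0$ for one, and hence every, $t\in h\mathbb Z$. Then $X=\bigcup_{0\le i<h}T^i\Omega$. (If $T$ is mixing, then $h=1$ and $\Omega=X$.)

Choose a positive multiple $s$ of $h$ such that any two vertices of this class are joined by a path of length $s$. Put $\tau=m+2Rq+s$. Fix $B\in\mathcal N$ and $n\ge0$, and let $J=\lfloor n/\tau\rfloor$.

**The votes.** Given $x\in X$, $v,w\in\mathcal C$ and a time $t\in\{0,\tau,\dots,(J-1)\tau\}$, put
$$v_t=Q_t(x)\,v,\qquad w_t=P_{n-t-m}(T^{t+m}x)^\top w .$$
Both vectors lie in $\mathcal C$, and by (3),
$$\langle G_n(x)v,w\rangle=\langle G_m(T^tx)\,v_t,\,w_t\rangle.\tag{7}$$
If $T^tx$ lies in no marker, set $\xi_t=\xi'_t=0$. If $T^tx\in Z_i$, set
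$$\xi_t=\begin{cases}+1&\text{if }f_i\text{ sees }v_t,\\-1&\text{otherwise,}\end{cases}\qquad \xi'_t=\begin{cases}+1&\text{if }f'_i\text{ sees }w_t,\\-1&\text{otherwise.}\end{cases}$$
Let $\Phi(x,v)=\sum_t\xi_t$ and $\Phi'(x,w)=\sum_t\xi'_t$. We check the hypotheses of Lemma 2 for $g=G_n$ on $\Omega$.

**(i) Two majorities intersect.** Suppose $\Phi>0$ and $\Phi'>0$. Then $\xi_t+\xi'_t>0$ for some $t$. The two votes vanish at the same times, so $\xi_t=\xi'_t=1$. Lemma 5 and (7) give $\langle G_n(x)v,w\rangle\ne0$.

**(ii) Losing the vote is exponentially unlikely.** Fix $v$. Let $\mathcal F_t$ be the $\sigma$-algebra generated by $(x_i)_{i\le t}$. Let $Y_t\in\mathcal F_t$ be the event that $x_{t-Rq}\cdots x_t=\mathbf a^Rp_0$.

Outside $Y_t$ we have $\xi_t=0$. On $Y_t$, by (1) and (6), each of the $N$ disjoint events $\{T^tx\in Z_i\}$ has conditional probability between $\kappa^{-9}\beta$ and $\kappa^9\beta$ given $\mathcal F_t$. By (4), the vector $v_t$ is $\mathcal F_t$-measurable. By Lemma 4, at most $b$ of these events give $\xi_t=-1$, and the others give $\xi_t=+1$. Hence, by (5),
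$$\mathbb E(2^{-\xi_t}\mid\mathcal F_t)\le1-\Big(\tfrac12(N-b)\kappa^{-9}-b\kappa^9\Big)\beta\,\mathbf 1_{Y_t}\le1-\beta\,\mathbf 1_{Y_t}.$$

Put $t'=t-Rq-s=(t-\tau)+m+Rq$. The set $\Omega$ and all the earlier votes $\xi_0,\dots,\xi_{t-\tau}$ are $\mathcal F_{t'}$-measurable. On $\Omega$, a path of length $s$ leads from $x_{t'}$ to $p_0$. So (1) gives $\mu(Y_t\mid\mathcal F_{t'})\ge\beta'$ on $\Omega$, where $\kappa\beta'>0$ is the least measure of a nonempty cylinder of length $s+Rq+1$. Therefore
$$\mathbb E(2^{-\xi_t}\mid\mathcal F_{t'})\le1-\beta\beta'\quad\text{on }\Omega .$$
Conditioning successively at the $J$ voting times, we obtain
$$\mu\{x\in\Omega:\Phi(x,v)\le0\}\le\int_\Omega2^{-\Phi(x,v)}\,d\mu\le(1-\beta\beta')^J .$$

For fixed $w$, the same argument applies to $\Phi'$ with the sequence read from right to left. By (4), $w_t$ is determined by $(x_i)_{i\ge t+m}$, and we condition on these coordinates in place of $\mathcal F_t$. The event $Y_t$ becomes $\{x_{t+m}\cdots x_{t+m+Rq}=\mathbf a^Rp_0\}$, and we use the bound on $\mu[\mathbf a^R\omega_i]$ in (6). In place of $\mathcal F_{t'}$ we condition on $(x_i)_{i\ge t+m+Rq+s}$, which determines $\Omega$ and all the later votes $\xi'_{t+\tau},\xi'_{t+2\tau},\dots$.

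**Conclusion.** Lemma 2 gives
$$\int_\Omega\gamma_k(G_n)\,d\mu\le C_d(1-\beta\beta')^{\lfloor n/\tau\rfloor}\le Ce^{-cn}.$$
For $0\le i<h$, we have
$$B^n(T^ix)=B^i(T^nx)\,S(T^nx)^{-1}\;G_n(x)\;U(x)^{-1}B^i(x)^{-1}.$$
The factors on either side of $G_n(x)$ are uniformly bounded, as are their inverses. So $\gamma_k(B^n(T^ix))\le C\gamma_k(G_n(x))$. Integrating over $\Omega$ and summing over $i$ gives $\int_X\gamma_k(B^n)\,d\mu\le Ce^{-cn}$.

There are finitely many values of $k$, so the constants can be chosen to work for all of them. This proves (a), and with it the Theorem. ∎

By Jensen's inequality, (a) also gives $L_k(B)-L_{k+1}(B)\ge c$ on $\mathcal N$. So the proof recovers the simplicity criterion of [BV, AV] in this setting.

## 6. Relation to the statements in [DKP]

**The symbolic statements.** In [DKP], $\mu$ is an ergodic measure on a full shift that has local product structure with a positive Hölder density. Such a density is bounded above and below, which gives (1). By (1), a word has positive measure exactly when all its two-letter subwords do. So $X=\operatorname{supp}\mu$ is a subshift of finite type, and it is transitive by ergodicity.

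Pinching and twisting cocycles are called *1-typical* in [DKP], with $p,z\in\operatorname{supp}\mu$, and *typical* cocycles are in particular 1-typical. The distance used there also involves the inverse matrices, and is equivalent to $\|B-B'\|_\infty$ on $\mathcal N$. Hence (b) gives Theorems 2.2 and 2.3 of [DKP].

**Hyperbolic homeomorphisms.** Let $\nu$ be an ergodic equilibrium state of a Hölder potential for a hyperbolic homeomorphism $f$. A Markov partition provides a transitive subshift $X$, a Hölder map $\pi$ with $\pi T=f\pi$, and an equilibrium state $\mu$ of a Hölder potential on $X$ with $\pi_*\mu=\nu$ [Bow; Rue, Chapter 7].

The map $B\mapsto B\circ\pi$ preserves Lyapunov exponents and does not increase uniform distances. It sends Hölder-bounded sets to Hölder-bounded sets. The hypotheses of [DKP, Theorem 1.3] are understood through this coding: they say that $A\circ\pi$ is fiber bunched and typical. So that theorem follows from (b).

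**The Hölder bound is necessary.** The statements in [DKP] speak of a $C^0$ neighborhood of $A$, but the constants in their proof depend on Hölder norms. Without such a bound, even continuity fails.

Take the full shift on $\{0,1\}$ with the uniform Bernoulli measure, and fix $1<\rho<2^{\alpha/2}$. Let $A(x)=\operatorname{diag}(\rho,\rho^{-1})$ if $x_0=0$, and let $A(x)$ be the rotation by $\pi/4$ if $x_0=1$. This cocycle is fiber bunched, pinching and twisting, so $L_1(A)>0$ by (a). No nearby $\mathrm{SL}(2,\mathbb R)$ cocycle is uniformly hyperbolic, because it is elliptic at the fixed point $\cdots111\cdots$.

By the Bochi–Mañé theorem [Boc], a $C^0$-generic continuous $\mathrm{SL}(2,\mathbb R)$ cocycle over this base is uniformly hyperbolic or has $L_1=0$. So $A$ is a uniform limit of continuous cocycles with $L_1=0$. Since $L_1$ is upper semicontinuous, there are locally constant $\mathrm{SL}(2,\mathbb R)$ cocycles $B_j\to A$ with $L_1(B_j)\to0$. These are Hölder, and they are fiber bunched for large $j$.

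## References

- [AMS] H. Abels, G. Margulis, G. Soifer, *Semigroups containing proximal linear maps*, Israel J. Math. 91 (1995).
- [ADZ] A. Avila, D. Damanik, Z. Zhang, *Schrödinger operators with potentials generated by hyperbolic transformations: II. Large deviations and Anderson localization*, arXiv:2402.00215.
- [AV] A. Avila, M. Viana, *Simplicity of Lyapunov spectra: a sufficient criterion*, Port. Math. 64 (2007).
- [BD] A. Baraviera, P. Duarte, *Approximating Lyapunov exponents and stationary measures*, arXiv:1704.01354.
- [Boc] J. Bochi, *Genericity of zero Lyapunov exponents*, Ergodic Theory Dynam. Systems 22 (2002).
- [BGV] C. Bonatti, X. Gómez-Mont, M. Viana, *Généricité d'exposants de Lyapunov non-nuls pour des produits déterministes de matrices*, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003).
- [BV] C. Bonatti, M. Viana, *Lyapunov exponents with multiplicity 1 for deterministic products of matrices*, Ergodic Theory Dynam. Systems 24 (2004).
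- [Bow] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.
- [CDK] A. Cai, P. Duarte, S. Klein, *Random compositions of quasiperiodic cocycles*, arXiv:2611.21556.
- [CDKM] A. Cai, M. Durães, S. Klein, A. Melo, *Hölder continuity of the Lyapunov exponent for Markov cocycles via Furstenberg's formula*, arXiv:2212.00174.
- [DK] P. Duarte, S. Klein, *Lyapunov Exponents of Linear Cocycles: Continuity via Large Deviations*, Atlantis Press, 2016.
- [DKP] P. Duarte, S. Klein, M. Poletti, *Hölder continuity of the Lyapunov exponents of linear cocycles over hyperbolic maps*, arXiv:2110.10265.
- [GS] M. Goldstein, W. Schlag, *Hölder continuity of the integrated density of states for quasi-periodic Schrödinger equations and averages of shifts of subharmonic functions*, Ann. of Math. 154 (2001).
- [Gou] S. Gouëzel, *Exponential bounds for random walks on hyperbolic spaces without moment conditions*, Tunis. J. Math. 4 (2022).
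- [GSt] S. Gouëzel, L. Stoyanov, *Quantitative Pesin theory for Anosov diffeomorphisms and flows*, Ergodic Theory Dynam. Systems 39 (2019).
- [LP] É. Le Page, *Régularité du plus grand exposant caractéristique des produits de matrices aléatoires indépendantes et applications*, Ann. Inst. H. Poincaré Probab. Statist. 25 (1989).
- [Par] K. Park, *Quasi-multiplicativity of typical cocycles*, Comm. Math. Phys. 376 (2020).
- [PP] K. Park, M. Piraino, *Transfer operators and limit laws for typical cocycles*, Comm. Math. Phys. 389 (2022).
- [Pén] A. Péneau, *Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions*, arXiv:2402.05751.
- [Pow] R. Powers, *Simplicity of the $C^*$-algebra associated with the free group on two generators*, Duke Math. J. 42 (1975).
- [Rue] D. Ruelle, *Thermodynamic Formalism*, Addison-Wesley, 1978.
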